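\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal V}
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\newcommand{\h}{\mathfrak h}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\sc The Threshold for Spectral Gaps in Perforated Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the Dirichlet Laplacian in $\R^d$, $d\ge3$, perforated by a cubic lattice of holes of radius at most $a$, we show that the energies at which a spectral gap can occur are governed by the lattice point problem for a ball with moving centre. No hole produces a gap below the energy $ca^{-d}$. For $d\ge5$ this is sharp: every energy above $Ca^{-d}$ lies in a gap for a suitable hole. For $d=3$ and $d=4$ the latter statement holds above $Ca^{-4}$ and $Ca^{-4}\log^2a$, respectively. Spherical holes produce no gap below $ca^{-2(d-1)}$.

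We also construct arbitrarily small holes that produce infinitely many gaps. These results address a question of Cherednichenko, Dondl and R\"osler.
\end{abstract}

\section{Introduction}

Let $d\ge3$ and let $K$ be a compact subset of the closed unit ball of $\R^d$. For small $\eps>0$ consider the perforated space
\[
\Omega_\eps=\R^d\setminus(a_\eps K+2\eps\Z^d),\qquad a_\eps=\eps^{d/(d-2)},
\]
and the operator $A_\eps=-\Delta+1$ in $L^2(\Omega_\eps)$ with the Dirichlet condition on $\partial\Omega_\eps$. Its spectrum is a union of bands, and we ask whether they leave any gaps.

The behaviour of $A_\eps$ at bounded energies is well understood. As $\eps\to0$ the holes are replaced by a constant potential, the ``strange term'', which is proportional to the capacity of $K$ \cite{MK,RT,CM}. Cherednichenko, Dondl and R\"osler \cite{CDR} proved that for spherical holes the convergence holds in the norm-resolvent sense, and Khrabustovskyi and Post \cite{KP} obtained a rate. The limit spectrum is a half-line, so gaps in a bounded range of energies must shrink. This does not show that they close, and it says nothing about high energies. The existence of gaps and their dependence on $\eps$ are posed as an open problem in \cite[Section 8]{CDR}, where the case $d\ge3$ is singled out.

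Gaps have been constructed in several related settings. Nazarov, Ruotsalainen and Taskinen \cite{NRT} obtain them in a plane perforated by nearly touching discs. Khrabustovskyi and Khruslov \cite{KK} use Neumann resonators to open prescribed gaps at wavelengths much longer than the period. Ammari, Gao and Qiu \cite{AGQ} recently found planar divergence-form operators with bounded measurable coefficients and infinitely many gaps, by surrounding each cell with reflecting layers. Thus either the cells are almost closed off or the waves are long. Small holes, by contrast, leave wide slabs completely free, and short waves can travel along these slabs. This suggests that the spectrum contains a half-line, as the Bethe--Sommerfeld conjecture asserts, and as Parnovski \cite{P} proved, for smooth periodic potentials.

We show that there are no gaps up to a very high energy, and that beyond a threshold every energy lies in a gap for some shape of the hole. The reason is a count. If $M$ bands pass through an energy $\lambda$, then about $M$ resonators are both necessary and sufficient to remove $\lambda$ from the spectrum, and a Dirichlet resonator occupies a volume of order $\lambda^{-d/2}$. Sufficiency is the main point. We first open a gap by a nonlocal perturbation of rank $O(M)$. We then move this perturbation onto the surface of the hole without increasing its rank, and finally realise it inside the hole.

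Several ingredients have a history. Proving the absence of gaps through the oscillation of a lattice point count goes back to Dahlberg and Trubowitz \cite{DT} and Skriganov \cite{Sk}. Gap opening by attached resonators appears, for example, in \cite{SA}. Our second step is a Runge approximation, proved by the duality argument of Lax \cite{Lax}; the use of small sources to reproduce distant fields is familiar from exterior cloaking \cite{GMO}. The last step ends with the strange term, which turns a potential into holes.

Section \ref{setting} fixes the notation and Section \ref{results} states the results. Sections \ref{lattice} and \ref{absence} contain the lattice point estimates and the proof of the absence of gaps. Gaps are constructed in Sections \ref{rank} and \ref{realisation}, and the construction is iterated in Section \ref{infinite}. Section \ref{conclusion} lists what remains open.

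\section{Geometric setting and previous results}\label{setting}

We rescale the lattice to $\Gamma=2\pi\Z^d$ and put $Y=(-\pi,\pi)^d$. The open ball of radius $r$ about the origin is $B_r$, with $B_0=\emptyset$. A \emph{hole} is a compact set $K\subset\overline{B_1}$. A \emph{cluster} is a finite union of pairwise disjoint closed balls. Let $H_K$ be the Dirichlet Laplacian on $\R^d\setminus(K+\Gamma)$. A \emph{gap} is a bounded component of $\R\setminus\sigma(H_K)$. The domain contains a slab of width greater than $\pi$, so $\inf\sigma(H_K)<1$. Hence every $\lambda\ge1$ outside the spectrum lies in a gap. Unless stated otherwise, positive constants $c,C$ depend only on $d$.

For $k\in\R^d$ let $\V_k$ be the space of $u\in H^1_{\rm loc}(\R^d)$ with $u(x+\gamma)=e^{ik\cdot\gamma}u(x)$ for $\gamma\in\Gamma$, normed by $H^1(Y)$. Let $\V_k(K)$ be the closure of the set of its elements vanishing near $K$. The form $\int_Y|\nabla u|^2$ on $\V_k(K)$ defines an operator $H_K(k)$ in $L^2(Y\setminus K)$ with eigenvalues $E_1(K,k)\le E_2(K,k)\le\dots$. These are continuous and $\Z^d$-periodic in $k$, and nondecreasing in $K$. The range of $E_n(K,\cdot)$ is the $n$th \emph{band}, and $\sigma(H_K)$ is the union of the bands \cite{Ku}.

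Put $N_K(\lambda,k)=\#\{n:E_n(K,k)\le\lambda\}$, and let $M_K(\lambda)$ be the number of bands containing $\lambda$. If $N_K(\lambda,\cdot)$ is not constant, then $\lambda\in\sigma(H_K)$. Also
\begin{equation}\label{Mbound}
M_K(\lambda)\le\max_kN_K(\lambda,k)-\min_kN_K(\mu,k)\qquad\text{for all }\mu<\lambda .
\end{equation}

\begin{lemma}\label{basic}
\begin{enumerate}[(i)]
\item Let $K$ be a cluster, possibly empty, and let closed balls $D_r\subset B_1\setminus K$ decrease to a point. Then $E_n(K\cup D_r,k)\to E_n(K,k)$ uniformly in $k$.
\item For every hole $K$, the function $E_n(aK,k)$ is continuous in $(a,k)\in(0,1]\times\R^d$.
\item For every cluster $K$ one has $M_K(\lambda)=o(\lambda^{d/2})$ as $\lambda\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
A point has zero capacity, so (i) follows from the min-max principle and Dini's theorem. For (ii), map $aK$ onto $a'K$ by a diffeomorphism that is $C^1$-close to the identity and equals it outside $B_2$. For (iii), bound $N_K$ by the counting functions with Dirichlet and Neumann conditions on $\partial Y$. These have the same Weyl asymptotics, and \eqref{Mbound} applies with $\mu=\lambda-1$.
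\end{proof}

We use the strange term in the following form.

\begin{theorem}[\cite{CM,DM}]\label{strange}
Let $\Sigma\subset\R^d$ be bounded and open, and let $V\ge0$ be bounded with compact support in $\Sigma$. There are clusters $F_s\subset\Sigma$, $s\in\mathbb N$, contained in any given neighbourhood of $\supp V$ for large $s$, with the following property. If $f_s\to f$ in $H^{-1}(\Sigma)$ and $u_s\in H^1_0(\Sigma\setminus F_s)$ solves $-\Delta u_s=f_s$ in $\Sigma\setminus F_s$, then $u_s$, extended by zero, converges weakly in $H^1_0(\Sigma)$ to the solution of $(-\Delta+V)u=f$.
\end{theorem}

The cluster $F_s$ has one ball at the centre of each cube of a fine grid, with capacity determined by the integral of $V$ over that cube.

\section{Main results}\label{results}

Without holes the counting function is $N(\lambda,k)=\#\{\xi\in\Z^d+k:|\xi|^2\le\lambda\}$. We measure its oscillation by
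\[
m_-(\lambda)=\max_kN(\lambda-\tfrac1\lambda,k)-\min_kN(\lambda,k),\qquad
m_+(\lambda)=\max_kN(\lambda,k)-\min_kN(\lambda-\tfrac1\lambda,k).
\]
Then $m_-\le m_+$, and the two differ only in the direction of a shift of the energy by $1/\lambda$.

To treat arbitrary and nearly spherical holes together, let $0<a\le1$ and $a^{d-1}\le t\le a$, and put
\[
\mathcal K(a,t)=\{K\text{ compact}:\ B_{a-t}\subset K\subset\overline{B_a}\},\qquad v=a^{d-1}t .
\]
Thus $v$ is comparable to the volume of the shell in which the shape may vary. The class $\mathcal K(a,a)$ consists of all holes in $\overline{B_a}$, and every class contains the ball $\overline{B_a}$.

\begin{theorem}\label{criterion}
Let $d\ge3$. There are constants $c,C,\lambda_0$, depending only on $d$, such that the following holds for all $a,t$ as above and all $\lambda\ge\lambda_0$.
\begin{enumerate}[(i)]
\item If $m_-(\lambda)\ge Cv\lambda^{d/2}$, then $\lambda\in\sigma(H_K)$ for every $K\in\mathcal K(a,t)$.
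\item If $m_+(\lambda)\le cv\lambda^{d/2}$, then $\lambda$ lies in a gap of $H_K$ for some cluster $K\in\mathcal K(a,t)$.
\end{enumerate}
\end{theorem}

Lattice point estimates make this criterion explicit.

\begin{theorem}\label{threshold}
Let $d\ge3$. There are constants $c,C,a_0$, depending only on $d$, such that the following holds for $a\le a_0$ and $a^{d-1}\le t\le a$.
\begin{enumerate}[(i)]
\item For every $K\in\mathcal K(a,t)$ one has $[\inf\sigma(H_K),\,c/v]\subset\sigma(H_K)$.
\item Every energy $\lambda\ge CT(v)$ lies in a gap of $H_K$ for some cluster $K\in\mathcal K(a,t)$, where
\[
T(v)=\begin{cases}v^{-4/3},&d=3,\\ v^{-1}\log^2v,&d=4,\\ v^{-1},&d\ge5.\end{cases}
\]
\end{enumerate}
\end{theorem}

For $d\ge5$ the choice $t=a$ shows that the lowest gap which a hole of radius $a$ can produce lies at an energy of exact order $a^{-d}$. The choice $t=a^{d-1}$ shows, for all $d\ge3$, that spherical holes have no gaps below $ca^{-2(d-1)}$. For $d\ge5$ this too is sharp, among holes that are spherical to within a few wavelengths.

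The next theorem shows that the Bethe--Sommerfeld property can be destroyed by an arbitrarily small addition to the hole.

\begin{theorem}\label{many}
Let $d\ge3$. Let $K^0\subset B_1$ be a cluster, possibly empty, let $D\subset B_1\setminus K^0$ be an open ball, and let $\mathcal A\subset(0,1]$ be countable. There is a compact set $F\subset D$, consisting of a point and a sequence of disjoint closed balls converging to it, such that $H_{a(K^0\cup F)}$ has infinitely many gaps for all $a$ in a dense $G_\delta$ subset of $(0,1]$ containing $\mathcal A$.
\end{theorem}

In Theorem \ref{many} and in part (ii) of Theorems \ref{criterion} and \ref{threshold} the perforated domain is connected. We now return to the operator of the introduction.

\begin{corollary}
Let $d\ge3$ and let $\eps$ be sufficiently small, depending only on $d$.
\begin{enumerate}[(i)]
\item For every $K$, the operator $A_\eps$ has no gap below $c\eps^{-(4d-4)/(d-2)}$. If $d\ge5$, every energy above $C\eps^{-(4d-4)/(d-2)}$ lies in a gap for some $K$.
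\item For $K=\overline{B_1}$, the operator $A_\eps$ has no gap below $c\eps^{-(6d-8)/(d-2)}$.
\item There is a fixed $K$ for which $A_\eps$ has infinitely many gaps for a dense $G_\delta$ set of small $\eps$.
\end{enumerate}
\end{corollary}
\begin{proof}
By scaling, $A_\eps$ is unitarily equivalent to $1+(\pi/\eps)^2H_{aK}$ with $a=\pi\eps^{2/(d-2)}$.
\end{proof}

\begin{remark}
If $K\subset\{x_1=0\}$, the Bloch waves $\sin(x_1/2)e^{i\xi'\cdot x'}$ show that $[1/4,\infty)\subset\sigma(H_K)$. The first band reaches at least $d/4$, so there are no gaps at all. A flat disc can have the same capacity as a hole from Theorem \ref{many}. Hence the strange term does not determine whether there are no gaps or infinitely many.
\end{remark}

\section{Oscillation of the free counting function}\label{lattice}

The estimates in this section are classical in substance; see \cite{DT,Sk,SS} for lower bounds and \cite{Go} for upper bounds. We prove the versions we need. Let $\omega_d$ be the volume of $B_1$. As a function of $k\in[0,1]^d$, $N(\lambda,k)$ has mean $\omega_d\lambda^{d/2}$ and Fourier coefficients
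\begin{equation}\label{fourier}
\int_{|\xi|^2\le\lambda}e^{-2\pi i l\cdot\xi}\,d\xi=\bigl(\sqrt\lambda/|l|\bigr)^{d/2}J_{d/2}\bigl(2\pi\sqrt\lambda\,|l|\bigr),\qquad l\in\Z^d\setminus\{0\}.
\end{equation}

\begin{lemma}\label{lower}
Every $\lambda>0$ is an interior point of a band of $H_\emptyset$. For large $\lambda$ one has $m_-(\lambda)\ge c\lambda^{(d-2)/2}$.
\end{lemma}
\begin{proof}
The zeros of $J_{d/2}$ are at least $\pi$ apart, while distinct values of $|l|$ come arbitrarily close to each other. So some coefficient \eqref{fourier} is nonzero, and $N(\lambda,\cdot)$ is not almost everywhere constant. Since $\lambda$ is an eigenvalue only for a null set of $k$, the first claim follows.

Let $d=3$. For $l=(j,0,0)$, $j=1,2$, the coefficient equals $-\sqrt\lambda\cos(2\pi j\sqrt\lambda)/(\pi j^2)+O(1)$, and one of the two cosines has modulus at least $1/2$. Hence $N(\lambda,\cdot)$ is at $L^1$-distance at least $c\sqrt\lambda$ from its mean, and its minimum lies at least $c\sqrt\lambda/2$ below the mean. The maximum of $N(\lambda-1/\lambda,\cdot)$ is at least $\omega_3\lambda^{3/2}-O(1)$. This proves the bound.

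Let $d\ge4$. Choose $E\in\frac14\Z\setminus\Z$ with $0.025\le|\lambda-E|\le0.275$, and let $j\in\{1,2,3\}$ be the residue of $4E$ modulo $4$. Let $k^0$ have its first $j$ coordinates equal to $1/2$ and the others zero. Then $|\xi|^2\in E+\Z$ on $\Z^d+k^0$. By Jacobi's four-square formula, each positive $\mu\in E+\Z$ equals $|\xi'|^2$ for at least $8\cdot4\mu/\binom4j\ge5\mu$ points $\xi'\in\Z^4+(k^0_1,\dots,k^0_4)$. It follows that for some unit vector $e$,
\[
P:=\#\{\xi\in\Z^d+k^0:\ |\xi|^2=E,\ \xi\cdot e\ge\sqrt E/2\}\ge cE^{(d-2)/2}.
\]
Indeed, for $d=4$ one of the eight vectors $\pm e_i$ will do. For $d\ge5$ take $e=e_5$ and sum over the integers $\xi_5,\dots,\xi_d$ with $\xi_5\ge\sqrt E/2$ and $\xi_5^2+\dots+\xi_d^2\le E/2$.

Now shift the lattice to $k^1=k^0+e/(3\sqrt E)$. For large $E$, the points with $|\xi|^2\ge E+1$ and the $P$ points just counted acquire squared norm greater than $E+0.3$. The points with $|\xi|^2\le E-1$ and the negatives of the $P$ points acquire squared norm less than $E-0.3$. Therefore, for $\mu=\lambda$ and $\mu=\lambda-1/\lambda$,
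\[
N(E-1,k^0)+P\le N(\mu,k^1)\le N(E,k^0)-P .
\]
On the other hand, $N(\mu,k^0)$ equals $N(E-1,k^0)$ for both values of $\mu$, or equals $N(E,k^0)$ for both. In either case $m_-(\lambda)\ge P$.
\end{proof}

\begin{lemma}\label{upper}
For large $\lambda$, the quantity $m_+(\lambda)$ is at most $C\lambda^{3/4}$ if $d=3$, at most $C\lambda\log^2\lambda$ if $d=4$, and at most $C\lambda^{(d-2)/2}$ if $d\ge5$.
\end{lemma}
\begin{proof}
It suffices to prove the same bounds for $|N(\lambda,k)-\omega_d\lambda^{d/2}|$, uniformly in $k$. For $d=3$ this is the classical estimate of Landau and Hlawka \cite{Hl}. Let $d\ge4$ and put
\[
z=\lambda^{-1}-2\pi is,\qquad\Theta(s)=\sum_{\xi\in\Z^d+k}e^{-z|\xi|^2},\qquad\Theta_0(s)=(\pi/z)^{d/2}.
\]
These are the Fourier transforms of the measures $e^{-\mu/\lambda}dN(\mu,k)$ and $e^{-\mu/\lambda}d(\omega_d\mu^{d/2})$, and the latter has density $O(\lambda^{d/2-1})$. Test both against Selberg's majorant and minorant of $[0,\mu]$, $\mu\le\lambda$. These have Fourier support in $[-1,1]$ and $L^1$-error at most $1$ \cite{Va}. After partial summation we get
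\[
|N(\lambda,k)-\omega_d\lambda^{d/2}|\le C\lambda^{d/2-1}+C\int_0^1|\Theta-\Theta_0|\min(\lambda,1/s)\,ds .
\]
For $s\le\lambda^{-1/2}$ we have $y:=\re(1/z)=\lambda/(1+4\pi^2\lambda^2s^2)\ge c$. Poisson summation gives $|\Theta-\Theta_0|\le C(\lambda y)^{d/4}e^{-y}\le C\lambda^{d/4}/y$, so this range contributes $O(\lambda^{d/4})$. So does $\Theta_0$ on the remaining range, and $d/4\le d/2-1$.

For $\lambda^{-1/2}\le s\le1$ write $s=p/q+\beta$ with coprime $1\le p\le q\le\sqrt\lambda$ and $|\beta|<1/(q\sqrt\lambda)$. Then $s\ge p/(2q)$. Put $z'=\lambda^{-1}-2\pi i\beta$, so that $\re(1/z')\ge cq^2$. In each one-dimensional factor of $\Theta$, expand $e^{2\pi ipn^2/q}$ in additive characters modulo $q$. The coefficients are normalised Gauss sums, of modulus at most $\sqrt{2/q}$. Poisson summation then gives $|\Theta(s)|\le C(q|z'|)^{-d/2}$. Hence this range contributes at most
\[
C\sum_{q\le\sqrt\lambda}\ \sum_{p\le q}\frac qp\,q^{-d/2}\int_\R|z'|^{-d/2}d\beta\le C\lambda^{d/2-1}\sum_{q\le\sqrt\lambda}q^{1-d/2}\log(2q).\qedhere
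\]
\end{proof}

\section{Absence of gaps}\label{absence}

Let $n_a(\lambda)$ be the number of Dirichlet eigenvalues of $B_a$ not exceeding $\lambda$, with $n_0=0$. The next lemma says that a spherical hole shifts the counting function by a quantity independent of $k$, up to a surface term.

\begin{lemma}\label{sphere}
For $0<t\le a\le1$, $\lambda\ge2$ and all $k$,
\begin{align}
N_{\overline{B_a}}(\lambda,k)+n_a(\lambda)&\le N(\lambda,k),\label{s1}\\
N_{\overline{B_a}}(\lambda-\tfrac1{2\lambda},k)+n_a(\lambda)&\ge N(\lambda-\tfrac1\lambda,k)-C(a\sqrt\lambda+\log\lambda)^{d-1},\label{s2}\\
n_a(\lambda)-n_{a-t}(\lambda)&\le C(a\sqrt\lambda)^{d-1}(1+t\sqrt\lambda).\label{s3}
\end{align}
\end{lemma}
\begin{proof}
The sum $N_{\overline{B_a}}(\mu,k)+n_a(\mu)$ is the counting function of the Dirichlet integral on the subspace of $\V_k$ with zero trace on $\partial B_a$. This gives \eqref{s1}.

For \eqref{s2}, let $u$ be a combination of the waves $e^{i\xi\cdot x}$ with $\xi\in\Z^d+k$ and $|\xi|^2\le\lambda-1/\lambda$, normalised in $L^2(Y)$. The moduli of its coefficients sum to at most $C\lambda^{d/4}$. Let $p$ be its Taylor polynomial of degree $L$ at the origin. The requirement $p|_{\partial B_a}=0$ amounts to at most $CL^{d-1}$ linear conditions on $u$; we impose them. If $L\ge e^2(a\sqrt\lambda+1)$, then
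\[
|u-p|+|\nabla(u-p)|\le C\lambda^{d/4+1/2}e^{-L}\qquad\text{on }B_{a+\lambda^{-1/2}} .
\]
Let $\chi$ be supported in the closure of this ball, with $\chi=1$ on $B_a$ and $|\nabla\chi|\le\sqrt\lambda$. Then $\tilde u=u-\chi(u-p)$ on $Y$ vanishes on $\partial B_a$. For a suitable $L\le C(a\sqrt\lambda+\log\lambda)$ we have $\|\tilde u-u\|_{H^1(Y)}\le\lambda^{-2}/100$. So $u\mapsto\tilde u$ is injective, and the Rayleigh quotient of $\tilde u$ is at most $\lambda-1/(2\lambda)$. The min-max principle gives \eqref{s2}.

The left side of \eqref{s3} counts, for each spherical harmonic of degree $l$, the zeros of $J_{l+d/2-1}$ in $((a-t)\sqrt\lambda,a\sqrt\lambda]$. These zeros exceed $\max(l,1)$ and are at least $\pi$ apart, which proves \eqref{s3}.
\end{proof}

Since $a^{2(d-1)}\le v$, Lemma \ref{lower} gives, for large $\lambda$,
\begin{equation}\label{surface}
(a\sqrt\lambda)^{d-1}\le\bigl(v\lambda^{d/2}\cdot\lambda^{(d-2)/2}\bigr)^{1/2}\le C\bigl(v\lambda^{d/2}\,m_-(\lambda)\bigr)^{1/2}.
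\end{equation}

\begin{proof}[Proof of Theorem \ref{criterion}(i)]
Let $K\in\mathcal K(a,t)$. By monotonicity and \eqref{s1}, $N_K\ge N_{\overline{B_a}}$ and $N_K\le N-n_{a-t}$. Lemma \ref{sphere} therefore gives
\[
\max_kN_K(\lambda,k)-\min_kN_K(\lambda,k)\ge m_-(\lambda)-C\bigl((a\sqrt\lambda)^{d-1}+v\lambda^{d/2}+\log^{d-1}\lambda\bigr).
\]
By \eqref{surface} and Lemma \ref{lower}, the right side is positive if $\lambda$ and $m_-(\lambda)/(v\lambda^{d/2})$ are large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}(i)]
The range $\lambda_0\le\lambda\le c/v$ is covered by Theorem \ref{criterion}(i) and Lemma \ref{lower}. The first band of $H_K$ reaches at least $\max_kE_1(\emptyset,k)=d/4$. The interval $[d/4,\lambda_0]$ is covered by the interiors of finitely many bands of $H_\emptyset$. Since $E_n(\emptyset,k)\le E_n(K,k)\le E_n(\overline{B_a},k)$, Lemma \ref{basic}(i) shows that it is covered by bands of $H_K$ for small $a$.
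\end{proof}

\section{Gaps from perturbations of small rank}\label{rank}

This section and the next prove the following statement. Fix $r_d$ such that a ball of radius $r_d/3$ has first Dirichlet eigenvalue less than $1/2$.

\begin{prop}\label{opening}
Let $d\ge3$ and $\lambda\ge1$. Let $K=K_0\cup\overline B\subset\overline{B_1}$ be a cluster, where $\overline B$ is one of its balls and $K_0$ is the union of the others. Let $B'\subset B$ be a concentric closed ball or the empty set, and put $\Sigma=B\setminus B'$. Suppose that $\Sigma$ contains
\[
J=2^{d+1}\bigl(M_K(\lambda)+d\bigr)
\]
disjoint closed balls of radius $r_d\lambda^{-1/2}$. Then there is a cluster $F\subset\Sigma$ such that $\lambda\notin\sigma(H_{K_0\cup B'\cup F})$.
\end{prop}

We keep this notation until the proposition is proved, and put
\[
M=M_K(\lambda),\qquad\Omega=\R^d\setminus(K+\Gamma),\qquad\h(u)=\int_{Y\setminus K}\bigl(|\nabla u|^2-\lambda|u|^2\bigr).
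\]

\subsection{Nondegenerate families}

Call a family $(\q_k)_{k\in[0,1]^d}$ of bounded Hermitian forms on a Hilbert space $X$ \emph{admissible} if it is norm-continuous in $k$ and $\q_k(u)\ge\delta\|u\|^2-\|Tu\|^2$ for some $\delta>0$ and some compact operator $T$. Call it \emph{nondegenerate} if for each $k$ the only $u$ with $\q_k(u,\cdot)=0$ is $u=0$. By the Fredholm alternative and compactness, the operators of a nondegenerate admissible family have uniformly bounded inverses.

Our spaces depend on $k$, but this is easily removed. Fix a smooth map $\theta:\R^d\to\R^d$ with $\theta=0$ on $B_2$ and $\theta(x+\gamma)=\theta(x)+\gamma$. Multiplication by $e^{ik\cdot\theta}$ identifies $\V_0$ with $\V_k$ and does not affect constraints imposed in $\overline{B_1}$. We make this identification throughout. Each family below is an integral of $|\nabla u|^2$ with a weight bounded above and below, plus compact terms, and so is admissible.

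\begin{lemma}\label{stable}
Let $(\q_k)$ be admissible on $X$ and nondegenerate on a closed subspace $X_*$.
\begin{enumerate}[(i)]
\item If $X_*=X$, every family sufficiently close to $(\q_k)$ in norm, uniformly in $k$, is nondegenerate.
\item If $X_*$ is the kernel of a bounded linear map $\ell:X\to\C^n$, then $\q_k(u)-\kappa|\ell u|^2$ is nondegenerate on $X$ for large $\kappa$.
\item Let $X_1\supset X_2\supset\dots$ be closed subspaces and $0\le\p_1\le\p_2\le\dots$ bounded forms vanishing on $X_*$. Suppose that $X_*=\{u\in\bigcap_sX_s:\sup_s\p_s(u)<\infty\}$. Then $\q_k+\p_s$ is nondegenerate on $X_s$ for large $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the bound on the inverses. In (ii), the Schur complement on the finite-dimensional space $X_*^\perp$ is $O(1)-\kappa|\ell u|^2$, which is negative definite for large $\kappa$.

If (iii) fails, then along a subsequence there are unit null vectors $u_s\in X_s$ of $\q_{k_s}+\p_s$ with $k_s\to k$ and $u_s\rightharpoonup u$. The numbers $\p_s(u_s)=-\q_{k_s}(u_s)$ are nonnegative and bounded. Nonnegativity gives $\|Tu\|^2\ge\delta$, so $u\ne0$. Boundedness and weak lower semicontinuity give $u\in X_*$. For $w\in X_*$ we have $\p_s(u_s,w)=0$ by the Cauchy--Schwarz inequality, so $\q_k(u,w)=0$ in the limit. This contradicts nondegeneracy on $X_*$.
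\end{proof}

\subsection{A nonlocal perturbation}

For compactly supported $g$ put $g^k=\sum_{\gamma\in\Gamma}e^{-ik\cdot\gamma}g(\cdot+\gamma)$. For $u\in\V_k$ one has $\int_Yu\,\overline{g^k}=\int_{\R^d}u\bar g$.

\begin{lemma}\label{nonlocal}
There are real $g_1,\dots,g_J\in C_c^\infty(\Omega)$, supported away from $\partial Y+\Gamma$, such that the family
\begin{equation}\label{q0}
\h(u)+\sum_{j=1}^J\Bigl|\int_\Omega ug_j\Bigr|^2,\qquad u\in\V_k(K),
\end{equation}
is nondegenerate.
\end{lemma}
\begin{proof}
Write $H(k)=H_K(k)$ and $\mathcal H=L^2(Y\setminus K)$. Complex conjugation takes $H(k)$ to $H(-k)$. Let $n$ be the number of bands lying strictly below $\lambda$. Choose $\delta>0$ such that these bands lie below $\lambda-2\delta$ and the bands of index greater than $n+M$ lie above $\lambda+\delta$.

\emph{Step 1: a large negative subspace.} Let $\psi\in C_c^\infty(\R)$ be real, equal to $1$ on $[0,\lambda-2\delta]$ and to $0$ on $[\lambda-\delta,\infty)$. The operator $A(k)=\psi(H(k))$ has rank at least $n$. It is periodic in $k$, and smooth in $k$ by the Helffer--Sj\"ostrand formula. Put $p=\max(n-d,0)$. We claim that there are real $f_1,\dots,f_p\in\mathcal H$ such that $A(k)f_1,\dots,A(k)f_p$ are linearly independent for every $k$.

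Suppose that $f_1,\dots,f_i$ have been found, with $i<p$. Let $A_i(k)$ be $A(k)$ followed by the projection onto the orthogonal complement of $A(k)f_1,\dots,A(k)f_i$. It is smooth in $k$ and has rank at least $n-i\ge d+1$. Real functions span $\mathcal H$. So by compactness there is a finite-dimensional real space $G$ of real functions on which every $A_i(k)$ has real rank at least $d+1$. The set $\{(k,f):A_i(k)f=0\}$ is then locally contained in a submanifold of codimension $d+1$ of $(\R^d/\Z^d)\times G$. Its projection to $G$ has measure zero, and any $f_{i+1}$ outside this projection will do.

\emph{Step 2: a perturbation of rank at most $M+d$.} Let $L(k)$ be the span of $A(k)f_1,\dots,A(k)f_p$, let $Q(k)$ be the orthogonal projection onto $L(k)^\perp$, and put
\[
W(k)=Q(k)\,\bigl(\lambda+\delta-H(k)\bigr)_+\,Q(k)\ge0 .
\]
The range of the middle factor has dimension at most $n+M$ and contains $L(k)$. Hence $W(k)$ has rank at most $M+d$. It is continuous and periodic in $k$, and conjugation takes it to $W(-k)$.

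The form $\q$ of $H(k)-\lambda+W(k)$ is at most $-\delta$ on $L(k)$ and at least $\delta$ on $L(k)^\perp$. Decomposing $u=u_-+u_+$ accordingly, we get $\re\q(u,u_+-u_-)=\q(u_+)-\q(u_-)\ge\delta\|u\|^2$. Thus
\begin{equation}\label{inv}
\bigl\|(H(k)-\lambda+W(k))^{-1}\bigr\|\le1/\delta .
\end{equation}

\emph{Step 3: a sum of squares.} Write $f\otimes f=\langle\cdot,f\rangle f$. Take a fine partition of unity $\sum\chi_\alpha^2=1$ on $\R^d/\Z^d$, associated with a cubic grid and split into $2^d$ classes such that the supports within each class are disjoint. For $k_\alpha\in\supp\chi_\alpha$ we then have $\|W(k)-\sum\chi_\alpha(k)^2W(k_\alpha)\|\le\delta/4$. Write $W(k_\alpha)=\sum_{i=1}^{M+d}e_{\alpha i}\otimes e_{\alpha i}$. For each class and each $i$, form $e(k)=\sum\chi_\alpha(k)e_{\alpha i}$, summed over the class. This gives $J/2$ continuous periodic functions with
\[
\sum_ee(k)\otimes e(k)=\sum_\alpha\chi_\alpha(k)^2W(k_\alpha).
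\]
By Fej\'er's theorem each $e$ is a uniform limit of trigonometric polynomials with coefficients in $C_c^\infty(Y\setminus K)$, that is, of functions $k\mapsto g^k$. We obtain $J/2$ complex functions $g$ with $\|W(k)-\sum g^k\otimes g^k\|\le\delta/2$ for all $k$.

Conjugating and replacing $k$ by $-k$ shows that the functions $\bar g$ satisfy the same inequality. Averaging the two, so do the $J$ real functions $\re g$, $\im g$. The lemma now follows from \eqref{inv}.
\end{proof}

\subsection{Moving the perturbation to the boundary}

Let $\mathcal E_k$ be the space of restrictions to $\Omega$ of functions in $\V_k(K_0)$.

\begin{lemma}\label{boundary}
There are $\tau_1,\dots,\tau_J\in\R$ and $2J$ nonzero, nonnegative functions $\varphi_j^\pm\in C^\infty(\partial B)$ with pairwise disjoint supports such that, with $\varphi_j=\varphi_j^+-\varphi_j^-$, the family
\begin{equation}\label{q1}
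\h(u)+\sum_j\tau_j|\alpha_j|^2\quad\text{on}\quad\Bigl\{(u,\alpha)\in\mathcal E_k\times\C^J:\ u|_{\partial B}=\sum_j\alpha_j\varphi_j\Bigr\}
\end{equation}
is nondegenerate. Moreover, each set $\{\varphi_j^\pm>0\}$ has finitely many components.
\end{lemma}
\begin{proof}
By Rellich's theorem and Lemma \ref{stable}(i), the family \eqref{q0} stays nondegenerate if each $g_j$ is replaced by a sufficiently late term of a sequence that converges to it weakly in $L^2$ and has uniformly bounded supports. We do this twice.

\emph{Step 1: separating the supports.} Write $g_j=\sum_\gamma g_{j\gamma}(\cdot-\gamma)$, a finite sum with $g_{j\gamma}\in C_c^\infty(Y\setminus K)$. Choose pairwise disjoint closed balls $b_{j\gamma}\subset(0,1)^d$, one for each pair $(j,\gamma)$ that occurs. Replace $g_{j\gamma}$ by $|b_{j\gamma}|^{-1}g_{j\gamma}$ times the indicator function of $\eta(b_{j\gamma}+\Z^d)$. These products converge weakly to $g_{j\gamma}$ as $\eta\to0$. So we may assume that $g_j$ is supported in a cluster $G_j\subset\Omega$ and that the sets $G_j+\gamma$, $1\le j\le J$, $\gamma\in\Gamma$, are pairwise disjoint.

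The complement of $(K\cup\bigcup G_j)+\Gamma$ is connected. Join the boundary of each ball of each $G_j$ to $\partial B$ by a polygonal arc through this complement. Since $d\ge3$, the arcs can be put in general position, so that all arcs and their translates are pairwise disjoint. Let $U_j$ be a thin open neighbourhood of $G_j$ and its arcs. Then:
\begin{itemize}
\item the sets $\overline{U_j}+\gamma$, $1\le j\le J$, $\gamma\in\Gamma$, are pairwise disjoint;
\item $\overline{U_j}$ meets $K+\Gamma$ only in $\overline B$, and the sets $\overline{U_j}$ do not cover $\partial B$;
\item every component of $U_j$ meets $B$.
\end{itemize}

\emph{Step 2: Runge approximation.} The restrictions to $\Omega$ of the functions $(\Delta+\lambda)w$, with real $w\in C_c^\infty(U_j)$, are dense in the real space $L^2(U_j\cap\Omega)$. Indeed, let $f$ be orthogonal to all of them and extend it by zero to $U_j$. Then $(\Delta+\lambda)f=0$ in $U_j$, so $f$ is analytic. It vanishes on $U_j\cap B$, hence on all of $U_j$. So we may assume that $g_j=-(\Delta+\lambda)w_j$ in $\Omega$, with real $w_j\in C_c^\infty(U_j)$.

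\emph{Step 3: change of variables.} For $u\in\V_k(K)$, Green's formula gives $\int_\Omega ug_j=\h(u,w_j^k)$. The supports of the $w_j$ and their translates are disjoint, so $\h(w_i^k,w_j^k)=0$ for $i\ne j$ and
\[
\h(w_j^k)=\int_\Omega\bigl(|\nabla w_j|^2-\lambda w_j^2\bigr),
\]
which is \emph{independent of $k$}. Put $\tau_j=-1-\h(w_j^k)$. Expanding the squares, we find
\[
\h\Bigl(u+\sum_j\alpha_jw_j^k\Bigr)+\sum_j\tau_j|\alpha_j|^2
=\h(u)+\sum_j\Bigl|\int_\Omega ug_j\Bigr|^2-\sum_j\Bigl|\alpha_j-\int_\Omega ug_j\Bigr|^2 .
\]
The right side is nondegenerate on $\V_k(K)\times\C^J$. The function $w_j^k$ vanishes on $\partial K_0$ and has trace $w_j$ on $\partial B$. Hence \eqref{q1} is nondegenerate with $\varphi_j=w_j|_{\partial B}$. These traces have disjoint supports.

\emph{Step 4: separating the signs.} The space in \eqref{q1} is $\V_k(K)$ plus the span of $H^1$ extensions of the $\varphi_j$, paired with their coefficients. By Lemma \ref{stable}(i) we may therefore perturb the $\varphi_j$ slightly in $H^1(\partial B)$. First add small bumps with new, disjoint supports, so that each $\varphi_j$ takes both signs. Next let $\beta$ be smooth, zero on $(-\infty,1]$, positive on $(1,\infty)$, with $\beta(s)=s$ for $s\ge2$. Put $\varphi_j^\pm=\eta\beta(\pm\varphi_j/\eta)$, where $\pm\eta$ are regular values of all $\varphi_j$. These functions have the stated properties for small $\eta$, and $\varphi_j^+-\varphi_j^-\to\varphi_j$ in $H^1(\partial B)$ as $\eta\to0$.
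\end{proof}

\section{Realisation of the perturbation by holes}\label{realisation}

We now build a structure in $\Sigma$ that imposes the boundary condition in \eqref{q1}. Put $K'=K_0\cup B'$.

\begin{lemma}\label{potential}
There is a bounded function $V\ge0$, vanishing outside $\Sigma$, such that the family
\begin{equation}\label{qV}
\int_Y\bigl(|\nabla u|^2+(V-\lambda)|u|^2\bigr),\qquad u\in\V_k(K'),
\end{equation}
is nondegenerate.
\end{lemma}
\begin{proof}
Each $\varphi_j^\pm$ will be carried by a cavity with a positive mode. The two cavities belonging to the same $j$ will be locked together by a small chamber between them.

\emph{Step 1: the cavities.} By hypothesis there are open balls $Z_1,\dots,Z_J$ of radius $r=r_d\lambda^{-1/2}/3$ whose concentric triples $3Z_j$ have disjoint closures in $\Sigma$. Let $\ell_j(x)$ be the first coordinate of $x$ relative to the centre of $Z_j$. Each of the half-shells
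\[
S_j^\pm=\{x\in3Z_j\setminus\overline{Z_j}:\ \pm\ell_j(x)>0\}
\]
is connected and contains an open ball of radius $r$.

Extend $\varphi_j^\pm$ radially, with a cut-off, into a thin collar of $\partial B$. Join each component of its positivity set to $S_j^\pm$ by an arc in $\Sigma$. Since $d\ge3$, the arcs can be taken disjoint from one another, from all other collar pieces and half-shells, and from the balls $\overline{Z_i}$. Add to the extension a smooth nonnegative function that is positive exactly on a thin neighbourhood of these arcs. Call the result $b_j^\pm$; it vanishes near $B'$ and near each $\overline{Z_i}$.

Let $\chi_j$ be smooth and nonnegative, equal to $1$ on $Z_j$ and positive exactly on $3Z_j$. For $\sigma>0$ put
\[
h_j^\pm=b_j^\pm+\sigma\chi_j\max(\pm\ell_j,0),\qquad O_j^\pm=\{x\in B\setminus\overline{Z_j}:\ h_j^\pm(x)>0\}.
\]
The functions $h_j^\pm$ are Lipschitz on $\overline B$ and have traces $\varphi_j^\pm$. The sets $O_j^\pm\subset\Sigma$ are open, connected, pairwise disjoint and independent of $\sigma$. Each has first Dirichlet eigenvalue less than $\lambda/2$, and $h_j^\pm$ is smooth on $O_j^\pm$.

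\emph{Step 2: locking the pairs.} Let $X_*$ be the space of $u\in\V_k(K')$ such that
\[
u=\sum_j\bigl(\alpha_j^+h_j^+-\alpha_j^-h_j^-+y_j\bigr)\quad\text{in }B,\qquad\alpha_j^\pm\in\C,\quad y_j\in H^1_0(Z_j).
\]
Let $\zeta_j$ be the projection of $\max(\ell_j,0)$ onto $H^1_0(Z_j)$ with respect to the Dirichlet integral. It is nonzero because $\max(\ell_j,0)$ is not harmonic. The number $\kappa_0=\|\nabla\zeta_j\|^2$ does not depend on $j$. In $Z_j$ we have
\[
\alpha_j^+h_j^+-\alpha_j^-h_j^-=\sigma(\alpha_j^+-\alpha_j^-)\max(\ell_j,0)+\sigma\alpha_j^-\ell_j ,
\]
and $\ell_j$ is harmonic. Completing the square with $y_j'=y_j+\sigma(\alpha_j^+-\alpha_j^-)\zeta_j$ gives
\[
\int_B|\nabla u|^2=\sum_{j,\pm}|\alpha_j^\pm|^2\int_B|\nabla h_j^\pm|^2+\sum_j\|\nabla y_j'\|^2-\sigma^2\kappa_0\sum_j|\alpha_j^+-\alpha_j^-|^2 .
\]
Put $\tau_j^\pm=\tau_j/2-\int_B|\nabla h_j^\pm|^2$. Then the family
\begin{equation}\label{q2}
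\h(u)+\int_B|\nabla u|^2+\sum_{j,\pm}\tau_j^\pm|\alpha_j^\pm|^2,\qquad u\in X_*,
\end{equation}
is the direct sum of the positive definite form $\sum\|\nabla y_j'\|^2$ and the family
\[
\h(u)+\sum_{j,\pm}\frac{\tau_j}2|\alpha_j^\pm|^2-\sigma^2\kappa_0\sum_j|\alpha_j^+-\alpha_j^-|^2,\qquad u\in\mathcal E_k,\quad u|_{\partial B}=\sum_j(\alpha_j^+\varphi_j^+-\alpha_j^-\varphi_j^-).
\]
On the subspace $\alpha^+=\alpha^-$ the latter is \eqref{q1}. By Lemma \ref{stable}(ii) we can fix $\sigma$ so large that \eqref{q2} is nondegenerate.

\emph{Step 3: relaxing the constraints.} Relabel the pairs $(j,\pm)$ by $i=1,\dots,2J$, absorb the signs into the coefficients $\alpha_i$, and write $\tau_i'$ for $\tau_j^\pm$. Put $S=\Sigma\setminus(\bigcup O_i\cup\bigcup Z_j)$. Then $X_*$ consists of those $u\in\V_k(K')$ that vanish almost everywhere on $S$ and are a multiple of $h_i$ on each $O_i$.

Exhaust $O_i$ by an increasing sequence of smooth connected open sets $R_i^s\Subset O_i$, each with first Dirichlet eigenvalue less than $\lambda/2$. The formula $\alpha_i=\int_{R_i^1}u\big/\int_{R_i^1}h_i$ extends \eqref{q2} to $\V_k(K')$. Apply Lemma \ref{stable}(iii) with
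\[
X_s=\{u:\ u=\alpha_ih_i\text{ on }R_i^s\text{ for all }i\},\qquad\p_s(u)=s\int_S|u|^2 .
\]
Fix a large $s$ and write $R_i=R_i^s$, $R=\bigcup R_i$ and $V_0=\lambda\mathbf 1_\Sigma+s\mathbf 1_S$. We conclude that
\begin{equation}\label{q3}
\int_{Y\setminus R}\bigl(|\nabla u|^2+(V_0-\lambda)|u|^2\bigr)+\sum_i\tau_i''|\alpha_i|^2,\qquad\tau_i''=\tau_i'+\int_{R_i}|\nabla h_i|^2,
\end{equation}
is nondegenerate on $\{u\in\V_k(K'):u=\alpha_ih_i\text{ on each }R_i\}$. Note that $h_i$ is smooth and strictly positive on $\overline{R_i}$.

\emph{Step 4: tuning the cavities.} Let $\phi_i>0$ be the first Dirichlet eigenfunction of $R_i$, with eigenvalue $\mu_i<\lambda/2$. By Hopf's lemma its outer normal derivative is negative. So we can choose $\beta_i\in\R$ such that
\begin{equation}\label{tune}
\int_{\partial R_i}h_i\,\partial_\nu(h_i+\beta_i\phi_i)=\tau_i'' .
\end{equation}
Put $\Phi_{i,L}=h_i+\beta_i\phi_i+L\phi_i^2$. The function
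\[
(\Delta+\lambda)\phi_i^2=2|\nabla\phi_i|^2+(\lambda-2\mu_i)\phi_i^2
\]
is strictly positive on $\overline{R_i}$, and $\Phi_{i,L}\ge\min h_i-\beta_i^2/(4L)$. Hence there is $L_0$ such that $\Phi_{i,L}>0$ and $(\Delta+\lambda)\Phi_{i,L}\ge0$ on $\overline{R_i}$ for all $L\ge L_0$. Define
\[
V=\frac{(\Delta+\lambda)\Phi_{i,L}}{\Phi_{i,L}}\quad\text{on }R_i,\qquad V=V_0\quad\text{outside }R .
\]
This potential is bounded and nonnegative.

In \eqref{qV} substitute $u=(\Phi_{i,L}/h_i)\tilde u$ on $R_i$ and $u=\tilde u$ elsewhere. Since $\Phi_{i,L}=h_i$ on $\partial R_i$, this is an automorphism of $\V_k(K')$. Integration by parts turns \eqref{qV} into
\[
\int_{Y\setminus R}\bigl(|\nabla\tilde u|^2+(V_0-\lambda)|\tilde u|^2\bigr)
+\sum_i\int_{\partial R_i}h_i\,\partial_\nu(h_i+\beta_i\phi_i)\Bigl|\frac{\tilde u}{h_i}\Bigr|^2
+\sum_i\int_{R_i}\Phi_{i,L}^2\Bigl|\nabla\frac{\tilde u}{h_i}\Bigr|^2 .
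\]
Only the last sum depends on $L$. It increases with $L$, and tends to infinity unless $\tilde u/h_i$ is constant on each of the connected sets $R_i$. On the subspace where these quotients are constant, the form equals \eqref{q3}, by \eqref{tune}. Apply Lemma \ref{stable}(iii) to the family with $L=L_0$, taking the increments of the last sum as $\p_s$. It follows that \eqref{qV} is nondegenerate for large $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{opening}]
Take $V$ from Lemma \ref{potential}. Setting it to zero near $\partial\Sigma$ changes it little in $L^{d/2}$. By the Sobolev inequality and Lemma \ref{stable}(i), we may thus assume that $V$ has compact support in $\Sigma$. Let $F_s$ be the clusters of Theorem \ref{strange}.

Suppose that $\lambda\in\sigma(H_{K'\cup F_s})$ for infinitely many $s$, and take normalised Bloch eigenfunctions $u_s$ with quasimomenta $k_s\in[0,1]^d$. Extended by zero, they are bounded in $H^1_{\rm loc}$. Along a subsequence, $k_s\to k$ and $u_s\to u$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$, where $0\ne u\in\V_k(K')$. Away from $(K'\cup\supp V)+\Gamma$ we have $-\Delta u=\lambda u$.

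Let $\chi\in C_c^\infty(\Sigma)$ equal $1$ near $\supp V$. Then $\chi u_s\in H^1_0(\Sigma\setminus F_s)$ satisfies
\[
-\Delta(\chi u_s)=\lambda\chi u_s-2\nabla\chi\cdot\nabla u_s-u_s\Delta\chi\qquad\text{in }\Sigma\setminus F_s .
\]
The right side converges weakly in $L^2(\Sigma)$, hence strongly in $H^{-1}(\Sigma)$. By Theorem \ref{strange}, $(-\Delta+V)u=\lambda u$ near $\supp V$. So $u$ is a null vector of \eqref{qV}, a contradiction. We may therefore take $F=F_s$ with $s$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}(ii)]
We apply Proposition \ref{opening} with $K_0=\emptyset$, $B=B_a$ and $B'=\overline{B_{a-t}}$. Suppose that $m_+(\lambda)\le\eta v\lambda^{d/2}$ with $\eta\le1$. By \eqref{Mbound} with $\mu=\lambda-1/(2\lambda)$, followed by \eqref{s1}, \eqref{s2}, \eqref{surface} and Lemma \ref{lower},
\[
M_{\overline{B_a}}(\lambda)+d\le m_+(\lambda)+C(a\sqrt\lambda+\log\lambda)^{d-1}\le C\sqrt\eta\,v\lambda^{d/2}.
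\]
Lemma \ref{lower} also gives $t^2\lambda\ge v\lambda\ge c/\eta$. For small $\eta$ the thickness $t$ is therefore large compared with $r_d\lambda^{-1/2}$. The shell $\Sigma$ then contains $cv\lambda^{d/2}$ disjoint closed balls of that radius, with $c$ independent of $\eta$. The hypothesis of Proposition \ref{opening} holds once $\eta$ is small enough, and the cluster $B'\cup F$ belongs to $\mathcal K(a,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}(ii)]
By Lemma \ref{upper}, the condition $m_+(\lambda)\le cv\lambda^{d/2}$ holds for all $\lambda\ge CT(v)$.
\end{proof}

\section{Infinitely many gaps}\label{infinite}

Proposition \ref{opening} applies in any ball, however small, once the energy is high enough. Changes inside a very small ball preserve the gaps already opened, so the construction can be repeated. An induction and a Baire argument of the same kind, with layers around the cell in place of small balls, are used in \cite{AGQ}.

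\begin{proof}[Proof of Theorem \ref{many}]
We may assume that $\mathcal A$ is dense. Let $(a_j)_{j\ge1}$ be a sequence in $\mathcal A$ in which every element occurs infinitely often, and fix a closed ball $D_0\subset D$. We construct clusters $K^j$, closed balls $D_j\subset D_{j-1}\setminus K^j$ of radius at most $1/j$, and energies $\lambda_j\ge j$, such that $K^{j-1}\subset K^j\subset K^{j-1}\cup D_{j-1}$ and
\begin{equation}\label{induction}
\lambda_j\notin\sigma(H_{a_jK})\quad\text{for every compact }K\text{ with }K^j\subset K\subset K^j\cup D_j .
\end{equation}

Given $K^{j-1}$ and $D_{j-1}$, consider the cluster $a_j(K^{j-1}\cup D_{j-1})$, with $\overline B=a_jD_{j-1}$ and $B'=\emptyset$. By Lemma \ref{basic}(iii), the number $J$ in Proposition \ref{opening} is $o(\lambda^{d/2})$. The number of disjoint balls of radius $r_d\lambda^{-1/2}$ that fit into $B$ is of order $\lambda^{d/2}$. So the proposition applies at some $\lambda_j\ge j$. It gives a cluster $K^j$, obtained from $K^{j-1}$ by adding balls in the interior of $D_{j-1}$, with $\lambda_j\notin\sigma(H_{a_jK^j})$. By Lemma \ref{basic}(i) and monotonicity, any sufficiently small closed ball $D_j$ about a fixed interior point of $D_{j-1}\setminus K^j$ satisfies \eqref{induction}.

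Let $K=\bigcup_jK^j\cup\bigcap_jD_j$ and $F=K\setminus K^0$. These sets are compact, and $K^j\subset K\subset K^j\cup D_j$ for every $j$. Hence, for each $a\in\mathcal A$, the spectrum of $H_{aK}$ omits arbitrarily large energies.

For $n\in\mathbb N$, the set of $a\in(0,1]$ such that $[n,\infty)\not\subset\sigma(H_{aK})$ is open, by Lemma \ref{basic}(ii), and contains $\mathcal A$. The intersection of these sets is a dense $G_\delta$. For $a$ in this intersection, both the spectrum and its complement are unbounded above, so there are infinitely many gaps.
\end{proof}

\section{Conclusion}\label{conclusion}

For Dirichlet holes whose shape may vary within a region of volume $v$, a gap at the energy $\lambda$ can be opened when the oscillation of the lattice point count is small compared with $v\lambda^{d/2}$, and cannot when it is large. For $d\ge5$ this places the threshold at energies of order $1/v$, and for $d=4$ it does so up to a logarithmic factor.

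Several questions are not settled here. For $d=3$ we only locate the threshold between $v^{-1}$ and $v^{-4/3}$. By Theorem \ref{criterion} this is now a lattice point problem: the bound $m_+(\lambda)=O(\lambda^{1/2+\delta})$ for all $\delta>0$ would give the exponent $1$. We do not know whether exactly spherical holes produce gaps above $ca^{-2(d-1)}$, nor whether a small hole with smooth boundary can produce infinitely many gaps. Theorem \ref{many} shows that a proof of finiteness would have to use more than the size of the hole. Finally, our construction relies on compactness and gives no lower bound for the widths of the gaps.

\end{document}
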